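# A short derivation of the Green's function on the branched grid and of the spanning tree trunk measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Wilson computed the Green's function on the double cover of $\mathbb Z^2$ branched over a vertex or a face. They deduced that the uniform spanning tree near its trunk is determinantal, with cylinder probabilities in $\mathbb Q[\sqrt2]$. We give a short proof of both results. One integral, evaluated by residues at eighth roots of unity, handles a source next to the branch point. Sliding the branch point then expresses the antisymmetric Green's function at any two vertices as a finite sum of products of values of this integral.

## 1 Introduction

Condition the path joining two opposite sides of a large box, in a uniform spanning tree, to pass through a given edge. This path is called the *trunk*. Kenyon and Wilson [KW] showed that the tree near the edge converges to a determinantal process. Its kernel comes from the Green's functions of the two branched double covers of $\mathbb Z^2$. Most of the work lies in computing these functions, whose antisymmetric parts take values in the ring
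$$\mathbb A=\mathbb Z[\tfrac12,\sqrt2].$$

Their computation has several stages. A factorization of generating functions gives the values along the line of a slit, and a singularity argument gives one value on the next row. A self-duality relation and a rank-two perturbation give the values along a second line. Harmonicity fills in the plane, and further rank-two perturbations move the source.

We replace these stages by two observations.

1. With the source next to the branch face, the antisymmetric Green's function is the integral of a rational function whose poles are eighth roots of unity. This gives every value at once and explains the ring $\mathbb A$.
2. Moving the branch point from a face to one of its corners glues two vertices of the cover, which is a rank-one change. The antisymmetric Green's function vanishes when the branch point reaches the source, so these changes telescope to a closed formula.

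We recover Theorem 3.2, Corollary 3.3 and Theorems 6.1 and 6.2 of [KW], in the numbering of the arXiv version. We also prove the convergence of the finite-volume Green's functions, which is stated there without proof. We do not treat their results on triple points, the triangular lattice or quadrant generating functions. Beyond textbook facts, the only result we quote is the Kasteleyn–Kenyon formula for dimer probabilities on a finite planar graph.

Several ingredients are known, and we reprove them below. The integral (3.1) is due to Gheissari, Hongler and Park [GHP], following the use of slit-plane harmonic measure for Ising spinors in [CHI]. It rests on the same square-root factorization as [KW]. Our change of variable turns its integrand into a discrete exponential as in [K02], and Dubédat [D] used integrals of such exponentials to build functions with monodromy. The rank-one identity is equation (4.2) of [KW], where it is applied once, to pass from one cover to the other. The reduction from trees to Green's functions in Sections 5 and 6 follows [K00] and [KW]. Our contribution is to see that a residue evaluation and iteration of the rank-one identity make the rest of the computation unnecessary.

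Bousquet-Mélou and Schaeffer [BMS] found exact hitting probabilities for a horizontal slit by enumeration. Lawler [L] constructed the law of the trunk itself, and Beneš, Lawler and Viklund [BLV] gave formulas for its transition probabilities, including those of straight runs.

Section 2 defines the Green's functions and proves convergence. Sections 3 and 4 carry out the two steps above. Section 5 inverts the Kasteleyn matrix of a rectangle with a hole, and Section 6 applies the result to the trunk.

## 2 Background

### 2.1 The double covers

We identify $\mathbb Z^2$ with $\mathbb Z[i]$, and use the graph Laplacian $\Delta g(x)=\sum_{y\sim x}(g(x)-g(y))$. A *site* is a vertex or the center of a face of $\mathbb Z^2$. The double cover branched at a site $c$ is
$$X_c=\{(z,\zeta): z\in\mathbb Z^2,\ \zeta^2=z-c\},$$
whose edges are the lifts of the edges of the grid. In [KW] it is called $\Sigma$ when $c$ is a vertex and $\Xi$ when $c$ is a face center.

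Let $\sigma(z,\zeta)=(z,-\zeta)$. A function $g$ is *odd* if $g\circ\sigma=-g$. At a vertex fixed by $\sigma$, an odd function and its Laplacian both vanish.

A large rectangle $Q$ around $c$ determines two finite connected graphs on which $\sigma$ acts. The *free piece* is the part of $X_c$ over $Q$. The *wired piece* is $X_c$ with all vertices not over $Q$ merged into one.

### 2.2 The antisymmetric Green's function

**Lemma 2.1.** *For each $x\in X_c$, the equation*
$$\Delta g=\delta_x-\delta_{\sigma x}\tag{2.1}$$
*has exactly one bounded odd solution $g=G_c(x,\cdot)$, and $G_c(x,y)=G_c(y,x)$. Each free or wired piece containing $x$ also has exactly one odd solution. These converge pointwise to $G_c(x,\cdot)$ as the distance from $c$ to $\partial Q$ tends to infinity.*

*Proof.* On a finite connected graph, (2.1) has a solution that is unique up to a constant. Antisymmetrizing gives the unique odd solution $g_x$. The identity $2g_x(y)=\langle g_x,\Delta g_y\rangle$ shows that $g_x(y)=g_y(x)$.

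By the maximum principle, $|g_x|\le g_x(x)$. The number $2g_x(x)$ is the effective resistance between $x$ and $\sigma x$, so for large $Q$ it is at most the length of a fixed path joining them. Hence subsequential limits exist, and each is a bounded odd solution on $X_c$.

Random walk on $X_c$ is recurrent, because it projects to random walk on $\mathbb Z^2$ and the fibers are finite. The difference of two bounded odd solutions is bounded and harmonic, hence constant, hence zero. This gives uniqueness and therefore convergence. ∎

The functions $G_c$ are the $G^A_\Sigma$ and $G^A_\Xi$ of [KW]. When $c$ is a face center, the restriction of $G_c$ to one sheet is their zipper Green's function $G_Z$.

The ordinary Green's function of the cover is determined by $G_c$. Let $x,y$ lie over $u,v$, and let $G_Q$ be the Dirichlet Green's function of $Q\cap\mathbb Z^2$. Applying $\Delta$ shows that the Dirichlet Green's function of the wired piece is $\frac12G_Q(u,v)+\frac12g_x(y)$. As usual, we subtract the value at $y=x$ and take the limit along growing squares. This gives
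$$G_{X_c}(x,y)=\tfrac12\big[G_{\mathbb Z^2}(u,v)+G_c(x,y)-G_c(x,x)\big],\tag{2.2}$$
where $-G_{\mathbb Z^2}$ is the classical potential kernel. It remains to compute $G_c$.

## 3 The slit plane

### 3.1 An integral formula

In this section we use the rotated grid $\Lambda=\{m+in: m,n\in\mathbb Z,\ m+n\text{ even}\}$, with steps $\pm1\pm i$, and the slit $D=\{-2,-4,\dots\}$. Using the principal square root, define
$$h(m+in)=\frac1\pi\int_0^\pi\frac{e^{im\theta}\,\rho^{|n|}}{\sqrt{1-e^{-2i\theta}}}\,d\theta,\qquad \rho=\frac{\cos\theta}{1+\sin\theta}.\tag{3.1}$$

**Lemma 3.1.** *The function $h$ is real, bounded and symmetric about the real axis. It vanishes on $D$, satisfies $\Delta h=2\delta_0$ off $D$, and has $h(0)=1$.*

*Proof.* The substitution $\theta\mapsto\pi-\theta$ conjugates the integrand, so $h$ is real. It is bounded because $|\rho|\le1$, and the symmetry is evident.

The functions $e^{im\theta}$ with $m$ even are orthonormal for $d\theta/\pi$. The Fourier coefficients of $(1-q)^{\pm1/2}$ on $|q|=1$ are those of the binomial series. To see this, replace $q$ by $rq$ and let $r\uparrow1$, using $|1-rq|\ge\frac12|1-q|$ for dominated convergence. Taking $n=0$ in (3.1) now gives $h(0)=1$ and $h=0$ on $D$.

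For $n\ne0$ we have $\Delta h=0$, since $(1+\rho^2)\cos\theta=2\rho$. For $n=0$, applying $\Delta$ multiplies the integrand by
$$4-4\rho\cos\theta=4\sin\theta=2\sqrt{1-e^{2i\theta}}\,\sqrt{1-e^{-2i\theta}}.$$
Thus
$$\Delta h(m)=\frac2\pi\int_0^\pi e^{im\theta}\sqrt{1-e^{2i\theta}}\,d\theta,$$
which is $2$ for $m=0$ and $0$ for even $m>0$. ∎

By recurrence, a bounded function that vanishes on $D$ is determined by its Laplacian off $D$. So $h/2$ is the Green's function of the slit plane with source $0$, and $h$ is the function $G_H$ of [KW].

### 3.2 Residues

Let $\omega=e^{i\pi/4}$, and substitute $\tan(\theta/2)=s^2$ with $s>0$. Then
$$e^{i\theta}=\frac{1+is^2}{1-is^2},\qquad \rho=\frac{1-s^2}{1+s^2},\qquad \sqrt{1-e^{-2i\theta}}=\frac{2\omega s}{1+is^2},\qquad d\theta=\frac{4s\,ds}{1+s^4}.$$
The resulting integrand is even in $s$, so
$$h(m+in)=\frac1{\pi\omega}\int_{-\infty}^\infty F_{m,n}(s)\,ds,\qquad F_{m,n}(s)=\frac{(1+is^2)^m}{(1-is^2)^{m+1}}\left(\frac{1-s^2}{1+s^2}\right)^{|n|}.$$
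The function $F_{m,n}$ has no real poles and is $O(|s|^{-2})$ at infinity. Closing the contour in the upper half plane gives
$$h(m+in)=2\omega\sum_{k=1}^3\operatorname*{Res}_{s=\omega^k}F_{m,n}(s).\tag{3.2}$$

Up to a power of $i$, the function $F_{m,n}$ is a product of integer powers of the factors $s-\omega^j$. Differences of distinct eighth roots of unity are units in $\mathbb Z[\frac12,\omega]$, because $\prod_{j=1}^7(1-\omega^j)=8$. Hence every Laurent coefficient of $F_{m,n}$ at $\omega^k$ lies in $\mathbb Z[\frac12,\omega]$. The real elements of this ring have the form $a+b(\omega-\omega^3)=a+b\sqrt2$ with $a,b\in\mathbb Z[\frac12]$. We have proved the following.

**Theorem 3.2.** *The Green's function of the slit plane with source $0$ is $h/2$, where $h$ is given by (3.2). All values of $h$ lie in $\mathbb A$.*

For example, $F_{-1,1}$ has residue $-1/(2\omega)$ at $\omega$, residue $1/(\sqrt2\,\omega)$ at $\omega^2$, and no pole at $\omega^3$. Thus $h(-1\pm i)=\sqrt2-1$.

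## 4 The double covers

### 4.1 A source next to the branch point

Let $p$ be a corner of the face with center $f$. The map $z\mapsto(z-p)/(p-f)$ carries $\mathbb Z^2$ onto $\Lambda$, sending $p$ to $0$ and $f$ to $-1$. Fix a lift $\hat p=(p,\sqrt{p-f})$ in $X_f$, and define an odd function on $X_f$ by
$$h_{p,f}(z,\zeta)=\operatorname{sign}\operatorname{Re}\Big(\frac{\zeta}{\sqrt{p-f}}\Big)\cdot h\Big(\frac{z-p}{p-f}\Big).$$

In words, we cut $X_f$ along the ray from $f$ pointing away from $p$, and put $h$ on one sheet and $-h$ on the other. The ray meets the grid only at the vertices corresponding to $D$, where $h=0$. The neighbors of a vertex on the cut form mirror-image pairs on opposite sheets, so their values cancel and $h_{p,f}$ is harmonic there. With Lemma 3.1 this gives $\Delta h_{p,f}=2(\delta_{\hat p}-\delta_{\sigma\hat p})$. By Lemma 2.1,
$$G_f(\hat p,\cdot)=\tfrac12h_{p,f},\qquad h_{p,f}(\hat p)=1.\tag{4.1}$$

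### 4.2 Moving the branch point

Let $c$ slide along the segment from $f$ to $p$, and follow each root $\zeta=\sqrt{z-c}$ continuously. The segment touches the grid only at $p$. We therefore obtain a map $X_f\to X_p$ that commutes with $\sigma$, glues $\hat p$ to $\sigma\hat p$, and changes nothing else in the graph. We use the same letter for a vertex and its image.

**Lemma 4.1.** *For all $x,y\in X_f$,*
$$G_f(x,y)-G_p(x,y)=\tfrac12\,h_{p,f}(x)\,h_{p,f}(y).$$

*Proof.* The function $g=G_f(x,\cdot)-\frac12h_{p,f}(x)\,h_{p,f}$ is bounded and odd. By (4.1) and the symmetry of $G_f$, it vanishes at $\hat p$ and $\sigma\hat p$, so it descends to $X_p$. On $X_f$ we have
$$\Delta g=\delta_x-\delta_{\sigma x}-h_{p,f}(x)\,(\delta_{\hat p}-\delta_{\sigma\hat p}).$$
Gluing adds the Laplacians at $\hat p$ and $\sigma\hat p$, which cancels the last term. Lemma 2.1 gives $g=G_p(x,\cdot)$. ∎

Now take any site $c$, and let $x,y\in X_c$ lie over $u,v$. Choose a path of sites $c=c_0,c_1,\dots,c_k$ with steps $(\pm1\pm i)/2$, ending at its first visit to $\{u,v\}$. The $j$th step joins a vertex $p_j$ and a face center $f_j$. Put $\kappa_j=1$ if this step ends at $p_j$, and $\kappa_j=-1$ otherwise. Let $x_j,y_j\in X_{f_j}$ be obtained from $x,y$ by continuing their square roots along the path.

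At the end of the path, $x$ or $y$ has become the branch vertex, where $G_{c_k}$ vanishes. Summing Lemma 4.1 along the path gives the main formula.

**Theorem 4.2.** *On the double cover of $\mathbb Z^2$ branched over any vertex or face $c$, the antisymmetric Green's function is*
$$G_c(x,y)=\frac12\sum_{j=1}^k\kappa_j\,h_{p_j,f_j}(x_j)\,h_{p_j,f_j}(y_j).\tag{4.2}$$
*All its values lie in $\mathbb A$. The ordinary Green's function is given by (2.2).*

For example, take $c=0$, $x=(1,1)$ and the path $0,\frac{1+i}2,1$. Then
$$G_0(x,x)=\tfrac12\big(-h(-1+i)^2+h(0)^2\big)=\sqrt2-1.\tag{4.3}$$
For $y=(i,\omega)$, the two factors in the first step have opposite signs, and the second step contains the factor $h(-2)=0$. So $G_0(x,y)=\frac12(\sqrt2-1)^2=\frac32-\sqrt2$. Both values agree with those tabulated in [KW].

**Remark 4.3.** As in [KW], reflection gives the slit-plane Green's function for an arbitrary source. Let $\tau$ be the reflection of $X_f$ that fixes the cut of Section 4.1 and exchanges the sheets. Then $G_{X_f}(x,\cdot)-G_{X_f}(\tau x,\cdot)$, restricted to the sheet of $x$, is the required function. Indeed, in each square centered at $p$, the corresponding difference vanishes on the cut and has Laplacian $\delta_x$ on that sheet.

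## 5 Dimers on a rectangle with a hole

We use the following standard theorem [Ka, K97]; see [K09] for complex weights.

> Take a finite connected bipartite plane graph that has a dimer cover and whose bounded faces are simple cycles. Give its edges weights $K(w,b)$ of modulus one, with $K(w,b)=0$ on non-edges. Suppose that the alternating product of the weights around each bounded face of length $2\ell$ is $(-1)^{\ell+1}$. Then $K$ is invertible, and a uniform dimer cover contains the distinct edges $w_1b_1,\dots,w_kb_k$ with probability
> $$\det\big[K(w_j,b_j)\,K^{-1}(b_j,w_l)\big]_{j,l=1}^k.\tag{5.1}$$

Let $Q$ be a large rectangle around $0$ whose corners have even coordinates. Let $\mathcal H$ be the grid graph on $Q\cap\mathbb Z^2$ with $0$ removed. A point is *black* if its coordinates have the same parity, and *white* otherwise. Dimer covers exist by Lemma 6.1 below.

Fix a ray $\gamma$ from $0$ into the left half plane, with irrational slope. For adjacent white $w$ and black $b$, set
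$$K(w,b)=\varepsilon(wb)\,(b-w),$$
where $\varepsilon=-1$ on segments that cross $\gamma$ and $\varepsilon=1$ on the others.

Without $\varepsilon$, the alternating product is $(\pm i)^2=-1$ around a unit square, and $(-1)^4=1$ around the $8$-cycle surrounding the hole. The ray crosses this cycle once, and crosses the boundary of every other bounded face an even number of times. So $K$ satisfies the hypothesis.

Let $K^*$ be the conjugate transpose of $K$. Then
$$K^*K(b,b')=\begin{cases}\deg_{\mathcal H}b& b'=b,\\ -\varepsilon(bb')&|b'-b|=2,\\ 0&\text{otherwise.}\end{cases}$$
The entry vanishes when $b'-b=\pm1\pm i$ because the two common neighbors contribute $i$ and $-i$.

Thus $K^*K$ has two blocks. One is indexed by points of the grid $2\mathbb Z^2$, which has a vertex at $0$. The other is indexed by points of $2\mathbb Z^2+1+i$, which has a face centered at $0$. Lift both grids to their double covers branched at $0$, using one branch of $\sqrt z$ on $\mathbb C\setminus\gamma$. The first block is then the Laplacian on odd functions on the free piece of $\Sigma$ over $Q$. The second, in which all degrees are $4$, is the Laplacian on odd functions on the wired piece of $\Xi$.

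For $b,b'$ in the same grid, let $\Gamma(b,b')$ be the antisymmetric Green's function of its cover, evaluated at their lifts. After rescaling, this is given by (4.2). For $b,b'$ in different grids, put $\Gamma(b,b')=0$.

By Lemma 2.1, $(K^*K)^{-1}\to\Gamma$ entrywise as the distance from $0$ to $\partial Q$ tends to infinity. Since $K^{-1}=(K^*K)^{-1}K^*$,
$$K^{-1}(b,w)\longrightarrow C(b,w):=\sum_{b'\sim w,\ b'\ne0}\Gamma(b,b')\,\overline{K(w,b')}.\tag{5.2}$$
At most two terms of this sum are nonzero.

## 6 The trunk

### 6.1 Trees and dimers

Let $\mathcal G$ be the $M\times N$ grid with two extra vertices $L$ and $R$, joined respectively to all vertices of the left side and of the right side. Fix a horizontal edge $e_0$ of the grid. A *trunk tree* is a spanning tree $T$ of $\mathcal G$ whose path from $L$ to $R$ uses $e_0$.

Direct the two components of $T\setminus e_0$ toward $L$ and $R$, and direct the dual tree toward the outer face. Every bounded face, and every vertex other than $L$ and $R$, then has one outgoing *arrow*.

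Draw the grid with mesh $2$, so that $e_0$ joins $-1$ to $1$. Represent edges by their midpoints and bounded faces by their centers, treating the edges to $L$ and $R$ as horizontal edges of length $2$. Together with the grid vertices, these points fill a rectangle $Q$ as in Section 5. The white points of $\mathcal H$ are the grid vertices and the bounded faces. The black points are the edges other than $e_0$. An arrow leaving $w$ along or across the edge $b$ is recorded as the dimer $wb$.

The next lemma is a form of Temperley's bijection [KPW], [K00, Lemma 17].

**Lemma 6.1.** *This is a bijection from trunk trees to dimer covers of $\mathcal H$.*

*Proof.* In a trunk tree, every edge other than $e_0$ carries exactly one arrow, primal or dual. So we obtain a dimer cover.

Conversely, a dimer cover defines primal and dual arrows that never cross. Suppose the primal arrows contain a cycle. The dual arrows from a face inside it cannot escape, so they lead to a dual cycle inside it. Likewise, any cycle of dual arrows encloses a vertex and encloses neither $L$ nor $R$, so it encloses a primal cycle. Such nesting cannot continue forever in a finite graph, so there are no cycles of either kind.

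The dual arrows therefore form a spanning tree of the dual graph. The complementary spanning tree $T$ of $\mathcal G$ consists of $e_0$ and the primal arrows. These arrows form two trees rooted at $L$ and $R$, so the path in $T$ from $L$ to $R$ uses $e_0$. The two constructions are inverse to each other. ∎

Trunk trees exist, since the row containing $e_0$ extends to one. Combining the lemma with (5.1) and (5.2) gives the limiting probability of any finite set of arrows. This limit is real and lies in $\mathbb A[i]$ by Theorem 4.2, so it lies in $\mathbb A$. Inclusion–exclusion handles all other cylinder events. We have proved the following.

**Theorem 6.2.** *Condition a uniform spanning tree of $\mathcal G$ on its path from $L$ to $R$ using $e_0$. As the distance from $e_0$ to the sides of the box tends to infinity, the joint law of the directed tree and directed dual tree converges. The limit is determinantal: distinct arrows $w_1b_1,\dots,w_kb_k$ are all present with probability*
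$$\det\big[K(w_j,b_j)\,C(b_j,w_l)\big]_{j,l=1}^k,$$
*where $C$ is given by (5.2), (4.2) and (3.2). Every cylinder event has probability in $\mathbb Z[\frac12,\sqrt2]$.*

### 6.2 Examples

By (4.3), the trunk continues straight at the vertex $1$ with probability $\Gamma(2,2)=\sqrt2-1$. By (4.1), it turns left there with probability
$$\Gamma(1+i,1+i)-\Gamma(1+i,1-i)=\tfrac12\big(h(0)-h(-1-i)\big)=1-\tfrac1{\sqrt2}.$$
A right turn has the same probability, and the three probabilities sum to $1$.

### 6.3 Straight runs

The law of straight runs, proved in [KW] and [BLV], can be read off from the kernel.

**Corollary 6.3.** *In the limiting measure, the trunk contains the path $1,3,\dots,2k+1$ with probability $(\sqrt2-1)^k$.*

*Proof.* The event consists of the arrows with $w_j=2j-1$ and $b_j=2j$ for $1\le j\le k$. Lift the nonnegative integers to $X_0$ using nonnegative square roots. Then $K(w_j,b_j)=1$ and $C(b_j,w_l)=G_0(j,l)-G_0(j,l-1)$. Since $G_0(j,0)=0$, column operations show that the probability is $\det[G_0(j,l)]_{j,l=1}^k$.

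By uniqueness, $G_0(1,\cdot)$ is invariant under $(z,\zeta)\mapsto(\bar z,\bar\zeta)$. This map equals $\sigma$ over $(-\infty,0]$, so $G_0(1,\cdot)$ vanishes there. Its restriction $g$ to the sheet $\operatorname{Re}\zeta\ge0$ is thus a bounded function on $\mathbb Z^2$. It is symmetric about the real axis, vanishes on $(-\infty,0]$, and has Laplacian $\delta_1$ elsewhere.

Let $g_j$ be the odd extension of $g(z-j+1)$ from this sheet to $X_0$. As in Section 4.1, it is harmonic over $(-\infty,0]$. On the rest of the sheet, its Laplacian is $\delta_j$ plus a linear combination of $\delta_1,\dots,\delta_{j-1}$. By Lemma 2.1, $g_j$ equals $G_0(j,\cdot)$ plus a linear combination of the $G_0(l,\cdot)$ with $1\le l<j$.

Row operations therefore turn our matrix into $[g(l-j+1)]_{j,l=1}^k$. This matrix is triangular, and its diagonal entries are $g(1)=\sqrt2-1$ by (4.3). ∎
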